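\documentclass{amsart}
\usepackage{amsmath, amssymb, enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\e}{\epsilon}
\newcommand{\ol}{\overline}

\begin{document}

\title[Eternal solutions with finite total curvature]{Eternal Solutions to the Ricci Flow on $\R^2$ with Finite Total Curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the eternal solutions of $u_t=\Delta \log u$ on $\R^2\times\R$ whose curvature is integrable at each time and bounded below on compact time intervals. The metrics need not be complete, and no upper bound on their width or curvature is assumed. The solutions are parametrized by an entire function $F$ with finitely many zeros, all simple, and one positive number for each zero. They emerge from the flat metric $|dz/F|^2$ with a cigar in each cylindrical end. We also show that an eternal solution of bounded curvature and bounded width need not be the cigar if it is incomplete.
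\end{abstract}

\maketitle

\section{Introduction}

This paper is about the positive smooth solutions of
\begin{equation}\label{eqn-u}
\frac{\partial u}{\partial t}=\Delta\log u \qquad \mbox{on } \R^2\times\R,
\end{equation}
which we call {\em eternal}. With $\R^2$ identified with $\C$, the equation says that $g(t)=u(\cdot,t)\,|dz|^2$ is a Ricci flow. Its scalar curvature is $R=-(\Delta\log u)/u=-u_t/u$.

The width of a metric is the infimum, over smooth proper functions $f:\R^2\to[0,\infty)$, of the supremum of the lengths of the level curves of $f$. Daskalopoulos and Sesum \cite{DS} proved that if every $g(t)$ is complete and has bounded curvature and finite width, then $u$ is a cigar soliton
\begin{equation}\label{eqn-cigar}
u(z,t)=\frac{2}{\beta\,(|z-z_0|^2+\delta\, e^{2\beta t})},\qquad \beta,\delta>0.
\end{equation}
Hamilton \cite{H} had treated the case where $R$ attains its maximum in space-time. Chu \cite{Chu} later showed that the width assumption follows from the other two, unless the solution is flat.

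All these results depend on completeness, which equation \eqref{eqn-u} does not provide. Our aim is a classification without it. We assume only that the curvature is bounded below,
\begin{equation}\label{eqn-lb}
\inf_{\R^2\times I}R>-\infty\qquad\mbox{for every compact interval } I,
\end{equation}
and that the total curvature is finite,
\begin{equation}\label{eqn-tc}
\int_{\R^2}|R(\cdot,t)|\,u(\cdot,t)\,dx<\infty\qquad \mbox{for every } t\in\R .
\end{equation}
Call an entire function {\em admissible} if its zeros are simple and it is not a polynomial of degree two or more.

\begin{thm}\label{thm-main}
Let $u$ be an eternal solution satisfying \eqref{eqn-lb} and \eqref{eqn-tc}. Then there are an admissible function $F$ with finitely many zeros $z_1,\dots,z_n$, $n\ge0$, and numbers $\delta_1,\dots,\delta_n>0$ such that
\begin{equation}\label{eqn-asy}
u(z,t)=\frac{1+o(1)}{|F(z)|^2\,\big(1+\sum_{k}\delta_k\, e^{\lambda_k t}\,|z-z_k|^{-2}\big)},\qquad \lambda_k=4|F'(z_k)|^2,
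\end{equation}
uniformly on $\C$ as $t\to-\infty$. Moreover $R\ge0$ and $\int_{\R^2}R\,u\,dx=4\pi n$ at all times.

Conversely, for every such $F$ and $\delta_1,\dots,\delta_n$ there is exactly one eternal solution satisfying \eqref{eqn-lb}, \eqref{eqn-tc} and \eqref{eqn-asy}.
\end{thm}

The cigar \eqref{eqn-cigar} corresponds to $F=\sqrt{\beta/2}\,(z-z_0)$. Among the nonflat solutions, either of the two geometric assumptions of \cite{DS} singles it out.

\begin{cor}\label{cor-cigar}
Let $u$ be as in Theorem \ref{thm-main}. If $g(t)$ is complete for one $t$, then $u$ is a constant or a cigar. If $g(t)$ has finite width for one $t$, then $u$ is a cigar.
\end{cor}

Part of the picture survives when the total curvature is infinite.

\begin{thm}\label{thm-inf}
{\rm (a)} Let $u$ be an eternal solution satisfying \eqref{eqn-lb}. If $u_\infty=\lim_{t\to-\infty}u(\cdot,t)$ is finite at one point, then $u_\infty=|F|^{-2}$ with $F$ admissible. Every admissible $F$ occurs.

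{\rm (b)} There is an eternal solution with $u_\infty=|\sin z|^{-2}$ whose width is bounded independently of $t$, and whose curvature is positive and bounded on $\R^2\times(-\infty,T]$ for every $T$. Hence completeness cannot be omitted from the theorem of \cite{DS}.
\end{thm}

\noindent{\bf Remarks:}
\begin{enumerate}[(i)]
\item Every complete eternal solution satisfies our assumptions. Indeed, complete ancient Ricci flows have $R\ge0$ by Chen \cite{Chen}, and then $\int Ru\,dx\le4\pi$ by the Cohn-Vossen inequality. So Theorem \ref{thm-main} contains the classification of complete eternal solutions in \cite{DS,Chu}. Our proof uses neither those results nor Hamilton's Harnack inequality.

\item The simplest new solution has $F=ze^z$. For $n\geq1$ and $F$ transcendental, the solutions are not pull-backs of \eqref{eqn-cigar} by locally injective entire functions, because such a pull-back has finite total curvature only if the function is affine.

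\item Uniqueness fails for the backward limit $u_\infty=1$ once \eqref{eqn-tc} is dropped: the wave $(1+e^{\mathrm{Re}\, z+t})^{-1}$ has this limit and $0<R<1$. We do not classify the solutions of infinite total curvature, and we do not know whether \eqref{eqn-lb} can be omitted.

\item Cylindrical coordinates and the inequality of Brezis and Merle \cite{BM} are used as in \cite{DS}. The plan of first identifying the backward limit comes from the classification of compact ancient solutions by Daskalopoulos, Hamilton and Sesum \cite{DHS}; see \cite{BCD} for surfaces with boundary. Theorem \ref{thm-main} has an analogue for curve shortening, where Angenent and You \cite{AY} glued grim reapers and Choi, Seo, Su and Zhao \cite{CSSZ} classified the embedded ancient flows of finite total curvature.
\end{enumerate}

\section{A priori estimates}

In this section we show that a solution as in Theorem \ref{thm-main} increases to $|F|^{-2}$ as $t\to-\infty$. There are two main points: no point absorbs more than $4\pi$ of curvature (Proposition \ref{prop-4pi}), and no curvature comes in from infinity (Proposition \ref{prop-tight}).

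We write $u(t)=u(\cdot,t)$, $\Delta_g=u^{-1}\Delta$, $B_r=\{|z|<r\}$ and
$$\mu_t=R\,u\,dx=-u_t\,dx=-\Delta\log u\,dx .$$
A bar over a function denotes its mean over circles centered at the origin. The letters $c$ and $C$ denote positive constants which may change from line to line.

\begin{lem}\label{lem-comp}
Let $\Omega$ be the plane, a half-plane or a smooth bounded domain. Let $u_1$ be a subsolution and $u_2$ a supersolution of \eqref{eqn-u}, both smooth and positive on $\ol\Omega\times[a,b]$. If $u_1/u_2$ is bounded above and $u_1\le u_2$ on the parabolic boundary, then $u_1\le u_2$.
\end{lem}

\begin{proof}
By Kato's inequality, $Z=\int_a^t\log^+(u_1/u_2)\,dt'$ satisfies $\Delta Z\ge(u_1-u_2)^+(t)$. Extended by zero, $Z$ is a bounded subharmonic function on $\C$, hence constant.
\end{proof}

\begin{lem}\label{lem-pos}
An eternal solution satisfying \eqref{eqn-lb} has $u_t\le0$, and has infinite area at every time.
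\end{lem}

\begin{proof}
We use the scaling argument of B\'enilan and Crandall \cite{BC}. For $\lambda>1$, condition \eqref{eqn-lb} allows us to apply Lemma \ref{lem-comp} to $u$ and $\lambda u(z,a+(t-a)/\lambda)$. Differentiating the resulting inequality at $\lambda=1$ gives $(t-a)u_t\le u$. Now let $a\to-\infty$.

Suppose the area is finite at some time. At all later times $\mu_t(\C)\ge4\pi$, since otherwise $\ol u\ge\exp\ol{\log u}\ge c|z|^{-2}$ near infinity. Then the area vanishes in finite time, which is impossible.
\end{proof}

We collect some tools. If $u_t\le 0$ and $w$ is the mean of $\log u$ over a time interval $[t,t']$, then
\begin{equation}\label{eqn-mean}
u(t')\le e^w\le u(t),\qquad -\Delta w=\frac{u(t)-u(t')}{t'-t}.
\end{equation}
Let $\nu$ be a positive measure of mass at most $4\pi-2\pi\e$, $\e>0$, and suppose $|z-z'|\le d$ for $z\in E$, $z'\in\operatorname{supp}\nu$. Jensen's inequality gives the estimate of \cite{BM}
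\begin{equation}\label{eqn-bm}
\int_E\exp\Big(\frac1{2\pi}\int\log\frac d{|z-z'|}\,d\nu(z')\Big)\,dx\le\frac{2\pi d^2}\e .
\end{equation}
We will also use it as a crude form of Huber's isoperimetric inequality \cite{Hu}.

For a finite positive measure $\nu$, the logarithmic potential minus its circular mean is
$$K\nu(z)=\frac1{2\pi}\int\log\frac{\max(|z|,|z'|)}{|z-z'|}\,d\nu(z').$$
If $\varrho=\min(|z/z'|,|z'/z|)$, the kernel lies between $-\log(1+\varrho)$ and $-\log(1-\varrho)$. Let $A\subset A'$ be the annuli where $|\log|z|-s|<1/2$ and $|\log|z|-s|<1$. With constants depending on $\nu(\C)$ but not on $s$, we obtain:
\begin{enumerate}
\item[(K1)] $K\nu\ge-C$, and $\omega_\nu(s)=\max_{|z|=e^s}|K\nu|$ is integrable over $\R$.
\item[(K2)] If $\nu(A')\le\pi$, the mean of $e^{2K\nu}$ over $A$ is at most $C$, by \eqref{eqn-bm}.
\item[(K3)] If $|z|^2\,d\nu/dx$ has bounded mean square over $A'$, then $K\nu\le C$ on $A$, by the Cauchy--Schwarz inequality.
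\end{enumerate}

\begin{prop}\label{prop-4pi}
Let $u$ be a solution on $\ol B_2\times(-\infty,0]$ with $u_t\le0$ and $\sup_t\mu_t(B_2)<\infty$. Assume that, as $t\to-\infty$,
\begin{equation}\label{eqn-h1}
\log u(z,t)=a(t)+\frac1{2\pi}\int_{B_2}\log\frac1{|z-z'|}\,d\mu_t(z')+O(1)\qquad\mbox{on }B_1,
\end{equation}
where $a(t)=o(\log|t|)$, and that for some $\gamma>0$
\begin{equation}\label{eqn-h2}
\int_{|t|^{-\gamma}<|z|<1}u(t)\,dx=o(|t|).
\end{equation}
Then $\limsup_{t\to-\infty}|t|^{-1}\int_{B_1}u(t)\,dx\le4\pi$.
\end{prop}

\begin{proof}
Use the cylindrical coordinate $s=-\log|z|$, and set $v=|z|^2u$, $\ell=\ol{\log v}$ and $m(s,t)=\int_s^\infty\ol v$. Then $\ell(0,t)=o(\log|t|)$, $m(0,t)=O(|t|)$ and
$$\ell_t=-\ol R\le0,\qquad \ell_{ss}=-\ol{Rv}\le0,\qquad m_t=-(\ell_s+2).$$

Suppose that $\limsup m(0,t)/|t|=2+2b$ with $b>0$. Let $t_0=-e^N$ run through a sequence realizing this upper limit. Below, $o(\cdot)$ refers to $N\to\infty$, and constants are independent of $N$. Fix $L\ge4$ with $\gamma\log L\ge4$ and put
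$$t_j=L^jt_0,\qquad J=\lceil 2N/b\rceil,\qquad s_*=\gamma N .$$
The mean of $\ell_s$ over $[t,t']$ equals $(m(s,t)-m(s,t'))/(t'-t)-2$. Over $[t_0,0]$ this is $2b+o(1)$ for $s\le s_*$, by \eqref{eqn-h2}. Over $[-t^2,t]$ with $t\le t_0$ it is at most $2b+o(1)$. Since $\ell$ is monotone in time, we get
\begin{equation}\label{eqn-ell}
\ell(s,t)=2bs+o(N)\qquad\mbox{for }0\le s\le s_*,\quad t_J\le t\le t_0 .
\end{equation}
We will contradict this by showing that $\ell(s_*,\cdot)$ drops by $cN$ on $[t_J,t_0]$.

By concavity, \eqref{eqn-ell} gives $\ell_s(0,t)\ge2b-o(1)$ on $[t_J,t_0]$. In particular $m(0,t)\ge2|t|$ there. So with $\eta=\min(b,1)/4$ we may define $\sigma_j$ by
$$\int_0^{\sigma_j}\ol v(s,t_j)\,ds=\eta|t_j| .$$
By \eqref{eqn-h2}, $\sigma_j\ge\gamma\log|t_j|\geq s_*+4j$, and the interval $[0,s_*]$ contributes $o(|t_j|)$ to this integral.

\begin{claim}\label{claim-neck}
For $1\le j\le J$ we have $v\le C|t_j|\,e^{b(s-\sigma_j)}$ when $1\le s\le\sigma_j-2$ and $t\ge t_j/4$.
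\end{claim}

\noindent{\em Proof of Claim.} Let $w$ and $\nu$ be the means of $\log v$ and $\mu_t|_{B_2}$ over $[t_j,t_j/2]$. By \eqref{eqn-mean}, $\nu(\{0\le s\le\sigma_j\})\le4\pi\eta\le\pi$. Hence $\ol w_s\ge2b-o(1)-2\eta\ge b$ on $[0,\sigma_j]$. As $e^{\ol w}\le\ol v(t_j)$, it follows that
$$e^{\ol w}\le C|t_j|\,e^{b(s-\sigma_j)}\qquad\mbox{on }[0,\sigma_j-1].$$
By \eqref{eqn-mean} and \eqref{eqn-h1}, $v(t_j/2)\le Ce^{\ol w+K\nu}$. So (K2) bounds the mean square of $v(t_j/2)/|t_j|$ over each piece of unit length of $\{1/2\le s\le\sigma_j-1\}$. Let $w'$, $\nu'$ be the means over $[t_j/2,t_j/4]$. Then (K3) gives $K\nu'\le C$ for $1\le s\le\sigma_j-2$. There $v(t_j/4)\le Ce^{\ol{w'}}\le Ce^{\ol w}$, which proves the claim.

\smallskip
At $s=1$, $t=0$ the claim gives $\sigma_j\le b^{-1}\log|t_j|+C$. Thus $\sigma_j\le CN$ and $\sigma_J-\sigma_1\ge3J$. Call $j\in[1,J-1]$ {\em good} if $\sigma_{j+1}\ge\sigma_j+2$. For good $j$, the claim for $j+1$ applies at time $t_j$ on $[1,\sigma_j]$. Integrating it gives $\eta/2\le Ce^{b(\sigma_j-\sigma_{j+1})}$. So the increments $\sigma_{j+1}-\sigma_j$ are bounded above, and at least $cN$ indices are good.

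Fix a good $j$ and let $f(s,t)=\ell(s,t_j)-\ell(s,t)$ for $t\ge t_j$. Then $f\ge0$ and $f_t=\ol R\ge0$. On $[1,\sigma_j]$ we have $v\le Ve^{b(s-\sigma_j)}$ with $V=C|t_j|$, and therefore
\begin{equation}\label{eqn-f}
f_{ss}\le\ol{Rv}\le Ve^{b(s-\sigma_j)}f_t .
\end{equation}
Let $t'=\alpha t_j$, with the constant $\alpha\in(0,1)$ so small that $m(0,t')\le\eta|t_j|/4$. Then
$$\frac\eta2\,|t_j|\le\int_{s_*}^{\sigma_j}\big(\ol v(s,t_j)-\ol v(s,t')\big)\,ds\le\int_{s_*}^{\sigma_j}Ve^{b(s-\sigma_j)}f(s,t')\,ds .$$
Hence there is $s_1\in[s_*,\sigma_j]$ with $f(s_1,t)\ge c$ for all $t\ge t'$.

To carry this bound to $s_*$, let $G(r,\tau)$ solve the heat equation in the unit disc with initial value $0$ and boundary value $\min(\tau,1)$. Then $G_\tau\ge0$, $G_r\ge0$, and $G(0,\tau)>0$ for $\tau>0$. For $r=e^{b(s-s_1)/2}$ we have $G_{ss}=\frac14b^2r^2G_\tau$. Therefore
$$c\,\frac{s-1}{s_1-1}\;G\Big(e^{b(s-s_1)/2},\ \frac{b^2(t-t')}{4V}\Big)$$
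is a subsolution of $Ve^{b(s-s_1)}\phi_t=\phi_{ss}$ on $[1,s_1]$, while $f$ is a supersolution by \eqref{eqn-f}. Since $s_1\le Cs_*$, the maximum principle gives $f(s_*,t'/2)\ge c$.

So $\ell(s_*,\cdot)$ drops by $c$ on $[t_j,\alpha t_j/2]$ for each good $j$. These intervals have bounded overlap, and all but boundedly many lie in $[t_J,t_0]$. This contradicts \eqref{eqn-ell}.
\end{proof}

\begin{prop}\label{prop-limit}
Let $u$ be an eternal solution satisfying \eqref{eqn-lb}, with $u_\infty\not\equiv\infty$. Then $u_\infty=|F|^{-2}$ for an admissible $F$. As $t\to-\infty$, both $\mu_t$ and $|t|^{-1}u(t)\,dx$ converge vaguely to $4\pi$ times the counting measure of the zeros of $F$.
\end{prop}

\begin{proof}
The functions $\log u(t)$ increase to the superharmonic function $\log u_\infty$, so they converge in $L^1_{loc}$. Hence $\mu_t\to\mu_\infty=-\Delta\log u_\infty$. Integrating in time gives $|t|^{-1}u(t)\,dx\to\mu_\infty$.

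If $\mu_\infty(\{z\})<4\pi$, then $u_\infty$ is integrable near $z$ by \eqref{eqn-bm}. Since $u(t)\le u_\infty$, it follows that $\mu_\infty=0$ near $z$. Thus $\mu_\infty$ consists of isolated atoms $z_k$ of masses $4\pi a_k\ge4\pi$, and $u\le C|z-z_k|^{-2a_k}$ near $z_k$.

After a translation and a dilation, \eqref{eqn-h2} holds at $z_k$ for small $\gamma$. So does \eqref{eqn-h1}, with $a=0$, because the remainder is harmonic and bounded in $L^1(B_2)$. Proposition \ref{prop-4pi} gives $a_k=1$. By Weierstrass' theorem $u_\infty=|F|^{-2}$, where $F$ is entire with simple zeros $z_k$. If $F$ were a polynomial of degree at least two, the area of $g(t)$ would be finite, contrary to Lemma \ref{lem-pos}.
\end{proof}

For the rest of this section $u$ satisfies \eqref{eqn-lb} and \eqref{eqn-tc}, and now $s=\log|z|$.

\begin{lem}\label{lem-pin}
The mass $M=\mu_t(\C)$ is independent of $t$. There is a harmonic function $h$ with $h(0)=0$, independent of $t$, such that
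\begin{equation}\label{eqn-rep}
\log u(t)=h+\ol{\log u(t)}+K\mu_t .
\end{equation}
If $h\equiv0$, then $M\le4\pi$. For any $t,t'$, the circular mean of $\log(u(t)/u(t'))$ tends to $0$ as $s\to\infty$.
\end{lem}

\begin{proof}
The Riesz representation gives \eqref{eqn-rep} with some $h_t$ in place of $h$. Write $M(t)=\mu_t(\C)$. Let $t<t'$ and $\psi=\log(u(t)/u(t'))\ge0$. Then $\ol\psi_s\to(M(t')-M(t))/2\pi$, so $M$ is nondecreasing. The circular means of $|h_t-h_{t'}|$ are $O(s)$, so $h_t=h_{t'}$.

If $h\equiv0$ and $M(t)>4\pi$, then (K2) shows that $g(t)$ has finite area, which is excluded. If $h\not\equiv0$, then $e^h$ is the squared modulus of a transcendental entire function, so $\ol{e^h}$ grows faster than any power of $|z|$. By (K1),
\begin{equation}\label{eqn-low}
|z|^2u(z,t')\ge c(t')\,e^{h(z)}|z|^{2-M(t')/2\pi}\qquad\mbox{for }|z|\ge1,
\end{equation}
and in either case the right side has circular means bounded away from zero. Now
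$$\int u(t')\,\psi\,dx\le\int(u(t)-u(t'))\,dx=\int_t^{t'}M<\infty .$$
So $\min_{|z|=e^s}\psi$ is integrable over $s\ge0$. By (K1), so is $\ol\psi$. As $\ol\psi$ is Lipschitz, it tends to $0$, and $M(t)=M(t')$.
\end{proof}

\begin{prop}\label{prop-tight}
Under the assumptions of Theorem \ref{thm-main}, $u_\infty=|F|^{-2}$, where $F$ is admissible and has exactly $n=M/4\pi$ zeros.
\end{prop}

\begin{proof}
For $t\le0$ set
$$\psi=\log\frac{u(t)}{u(0)},\qquad q(s,t)=\frac{\mu_t(\{|z|\ge e^s\})}{2\pi},\qquad q_0=q(\cdot,0),\qquad Q(s)=\int_0^sq_0 .$$
Then $Q(s)=o(s)$ and $\ol\psi_s=q-q_0$, that is,
\begin{equation}\label{eqn-Q}
\ol\psi(0,t)+\int_0^sq(s',t)\,ds'=\ol\psi(s,t)+Q(s).
\end{equation}
It suffices to show that $Q(\infty)<\infty$. Indeed, by Lemma \ref{lem-pin} the left side of \eqref{eqn-Q} is then at most $Q(\infty)$. So $u_\infty\not\equiv\infty$, the measures $\mu_t$ are tight, and Proposition \ref{prop-limit} applies. We may assume that $q_0>0$ everywhere.

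\smallskip
\noindent{\em Case 1: $h\equiv0$ and $M=4\pi$.} Here the circular mean of $\log(|z|^2u)$ is $Q+\ol\psi$ plus a constant. Fix a large $s$ and put $r=e^s$, $\alpha=q_0(s)$ and $L=e^{Q(s)}$. By (K1), $|z|^2u(z,0)\ge cL$ for $|z|\ge r/e^2$.

Consider the interval of times $t\le0$ for which $\ol\psi(s,t)\le\alpha^{1/4}$. On it, \eqref{eqn-Q} gives $q(s-1,t)\le1$, so $B_{r/e}$ has area at least $cL+|t|$. On the other hand, \eqref{eqn-rep} gives on $B_{r/e}$
$$\log u\le\log\frac{CL}{r^2}+\frac1{2\pi}\int_{B_r}\log\frac{2r}{|z-z'|}\,d\mu_t(z').$$
Applying \eqref{eqn-bm} with $\e=q(s,t)$, we find
\begin{equation}\label{eqn-q}
q(s,t)\le\frac C{1+|t|/L}.
\end{equation}

We claim that $q(s,t)\le\alpha/4$ at some time in the interval. This is clear if the interval is unbounded. Otherwise let $t$ be its left endpoint. Then $\ol\psi(s,t)=\alpha^{1/4}$, and $\ol\psi_s\ge-\alpha$ on $[s,\infty)$. Hence
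$$cL\alpha^{-1/2}\le\int_{|z|>r}u(0)\,\psi\,dx\le2\pi\int_t^0q(s,t')\,dt'\le CL\log(1+|t|/L).$$
By \eqref{eqn-q}, $q(s,t)\le Ce^{-c/\sqrt\alpha}\le\alpha/4$, as claimed.

Choose $s'>s$ with $q_0(s')=\alpha/2$. At the time just found,
$$0\le\ol\psi(s',t)\le\alpha^{1/4}-\frac12\int_s^{s'}q_0 .$$
Summing over $\alpha=2^{-j}$ gives $Q(\infty)<\infty$.

\smallskip
\noindent{\em Case 2: $h\not\equiv0$ or $M<4\pi$.} The function $\Gamma(s)=\log\ol{e^h}+(2-M/2\pi)s$ is convex and tends to $\infty$. For large $|t|$ let $S=S(t)$ be the largest solution of $\Gamma(S)=2\log|t|$. Then $S\to\infty$ and $S\le C\log|t|$. From \eqref{eqn-low} and $\int u(0)\psi\,dx\le M|t|$ we get
\begin{equation}\label{eqn-min}
\int_S^\infty\min_{|z|=e^s}\psi(z,t)\,ds\le\frac C{|t|}.
\end{equation}
By (K1), $\ol\psi(S,t)\le C$. Hence \eqref{eqn-Q} gives, for $t\le t'\le0$,
$$\ol\psi(0,t')+\int_0^Sq(s,t')\,ds\le C+Q(S)=:\e^2S,$$
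where $\e\to0$ and $\e S\to\infty$ as $t\to-\infty$. In particular $q(\e S,t')\le\e$. Put $\rho=e^{\e S}$. By convexity $\Gamma(\e S+2)=o(\log|t|)$, and $e^h$ is subharmonic. We conclude that
\begin{equation}\label{eqn-rho}
\ol\psi(0,t)+\log\rho+\sup_{B_{2\rho}}h=o(\log|t|),\qquad\int_{|z|>\rho}(u(t)-u(0))\,dx=o(|t|).
\end{equation}
Let $\gamma=\min(1/8,\pi/(2M))$.

\begin{claim}\label{claim-persist}
Let $|t|$ be large, $E\subset B_\rho$ and $\int_Eu(t)\,dx\ge|t|^{1/2}$. Then the closed $C|t|^{-\gamma}$-neighborhood $E'$ of $E$ satisfies $\int_{E'}u(t')\,dx\ge|t'|$ for all $t'\le2t$.
\end{claim}

\noindent{\em Proof of Claim.} Take any $t'\le t$ and $X\subset B_{2\rho}$. Let $d=|t'|^{-\gamma}$, and let $X_d$ be the $d$-neighborhood of $X$. Let $w$ and $\nu$ be the means of $\log u$ and $\mu$ over $[2t',t']$. By \eqref{eqn-rep} and \eqref{eqn-rho}, on $X$ we have
$$w\le o(\log|t'|)+\frac M{2\pi}\log\frac1d+\frac1{2\pi}\int_{X_d}\log\frac{5\rho}{|z-z'|}\,d\nu(z').$$
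If $\nu(X_d)\le2\pi$, then \eqref{eqn-mean} and \eqref{eqn-bm} give $\int_Xu(t')\,dx\le|t'|^{1/4+o(1)}$. So $\int_Xu(t')\,dx\ge|t'|^{1/2}$ implies $\int_{X_d}u(2t')\,dx\ge2\pi|t'|$. Apply this successively at the times $t,2t,4t,\dots$. The distances $d$ add up to $C|t|^{-\gamma}$, and the claim follows because $u_t\le0$.

\smallskip
Let $\nu_\infty$ be a vague limit of $|t|^{-1}u(t)\,dx$ along a sequence $t\to-\infty$. Its mass is at most $M$. Let $z_1,\dots,z_n$ be its atoms of mass at least $1$. Every set of small diameter and of $\nu_\infty$-measure at least $1$ contains one of them.

Cover $B_\rho$ by $C\rho^2|t|^{2\gamma}$ subsets of diameter at most $|t|^{-\gamma}$. By the claim, those of $g(t)$-area at least $|t|^{1/2}$ lie within $C|t|^{-\gamma}$ of some $z_k$. The others have total area $o(|t|)$. Together with \eqref{eqn-rep} and \eqref{eqn-rho}, this shows that Proposition \ref{prop-4pi} applies in a small disc about each $z_k$, and that
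$$M|t|=\int(u(t)-u(0))\,dx\le(4\pi n+o(1))|t| .$$

The claim also shows that every fixed disc about $z_k$ has area at least $|t|$ for large $|t|$. By \eqref{eqn-h1} and \eqref{eqn-bm}, the doubled disc has $\mu_t$-measure at least $4\pi-|t|^{-1+o(1)}$. Since $M\le4\pi n$, there is a fixed $s_0$ with $q(s_0,t)\le|t|^{-1/2}$ for large $|t|$.

For $S\le s\le S+1$ it follows that $K\mu_t\ge-Ce^{-S}-C|t|^{-1/2}$. Also $\ol\psi(s,t)\ge q_0(S+2)-2|t|^{-1/2}$, because $\ol\psi(S+2,t)\ge0$. Insert these bounds and $\psi=\ol\psi+K\mu_t-K\mu_0$ into \eqref{eqn-min}. As $|t|\ge e^{cS}$, we obtain
$$q_0(S+2)\le\int_S^{S+1}\omega_{\mu_0}\,ds+Ce^{-cS}$$
for every large $S$. By (K1), $q_0$ is integrable.
\end{proof}

\section{Proof of Theorem \ref{thm-main}}

Let $F$ be admissible and $u_\infty=|F|^{-2}$. Near a zero $z_k$, the function $\zeta_k=\exp(F'(z_k)\int dz/F)$ is a holomorphic coordinate. We normalize it so that the discs $D_k=\{|\zeta_k|<1\}$ are small and have disjoint closures. Writing $\zeta_k=e^{-s+i\theta}$, we have
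$$u_\infty|dz|^2=\frac4{\lambda_k}\,(ds^2+d\theta^2)\qquad\mbox{in }D_k .$$
Set $\xi=2s/\lambda_k$ in $D_k$ and $\xi=0$ outside the discs. Then the flat cylinder $\{0<\xi<\xi_0\}\subset D_k$ has area $4\pi\xi_0$, and $\Delta(\lambda_k\xi^2/2)=u_\infty$ in $D_k\setminus\{z_k\}$. We drop the index $k$ when working in one disc, and take circular means there in the coordinate $\zeta$.

Let $u$ be as in Theorem \ref{thm-main}, and $F$ as in Proposition \ref{prop-tight}. If $n=0$, then $R\equiv0$ and $u\equiv|F|^{-2}$, so assume $n\ge1$. Put $p=\log(u_\infty/u)$. Away from the zeros,
$$p\ge0,\qquad p_t=\Delta_gp=R\ge0,$$
and $p\to0$ locally uniformly as $t\to-\infty$. In $D_k$, the function $p-\lambda\xi$ is smooth and subharmonic. Since $M=4\pi n$, the mean of $p$ over $\{|z|=r\}$ is nonincreasing for large $r$. So $p$ is bounded near infinity and obeys the maximum principle in exterior domains.

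We first show that the solution is exponentially close to the flat metric almost up to $\xi=|t|$.

\begin{lem}\label{lem-exp}
For each $\vartheta\in(0,1)$ there are $C,\kappa>0$ such that, for $t\ll0$,
$$p\le Ce^{\kappa(\xi-\vartheta|t|)}\ \mbox{ if }\xi\le\vartheta|t|,\qquad p\le C+\lambda(\xi-\vartheta|t|)\ \mbox{ if }\xi\ge\vartheta|t| .$$
\end{lem}

\begin{proof}
Fix $\vartheta'\in(\vartheta,1)$. The area of $D_k$ is $(4\pi+o(1))|t|$, and $u\le u_\infty$. So for $0<\xi_0\le\vartheta'|t|$ the disc $\{\xi>\xi_0\}\subset D_k$ has area at least $c|t|$. Its $\mu_t$-measure is $4\pi-2\pi\ol p_s$. In the coordinate $\zeta$, Green's formula, the bound $u\le u_\infty$ on the boundary and \eqref{eqn-bm} show that its area is at most $C/\ol p_s$ if $\ol p_s>0$. Hence $\ol p_s\le C/|t|$. The mean value inequality and the maximum principle now give
\begin{equation}\label{eqn-p1}
p\le o(1)+C\,\frac\xi{|t|}\qquad\mbox{on }\{\xi\le\vartheta|t|\}.
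\end{equation}
In particular $e^p/\min_k\lambda_k$ is bounded on this region by a constant $\Lambda$. Therefore, for every $\kappa>0$, the $C^{1,1}$ function
\begin{equation}\label{eqn-Phi}
\Phi_\kappa=e^{\Lambda\kappa^2t}\cosh\kappa\xi
\end{equation}
satisfies $\partial_t\Phi_\kappa\ge\Delta_g\Phi_\kappa$ there.

The parabolic maximum principle holds for bounded subsolutions in this unbounded region, on any compact time interval $[t_1,t_2]$. To see this, subtract $\e(\phi+C(t-t_1))$, where $\phi\ge0$ is smooth and equals $\log|z|$ near infinity.

Take $\kappa=\vartheta/\Lambda$, so that $\Phi_\kappa\ge1/2$ on $\{\xi=\vartheta|t|\}$, and take $\kappa_1=|t_1|^{-1/2}$. By \eqref{eqn-p1} and the maximum principle,
$$p\le o(1)+C\kappa_1\Phi_{\kappa_1}+C\Phi_\kappa\qquad\mbox{for }t_1\le t\ll0,$$
where $o(1)$ refers to $t_1\to-\infty$. In the limit we get the first estimate. The second follows because $p-\lambda\xi$ is subharmonic.
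\end{proof}

We may now define, away from the zeros, the potential
$$W(z,t)=\int_{-\infty}^tp(z,t')\,dt',\qquad\mbox{which satisfies}\quad W_t=p,\quad\Delta W=u_\infty-u .$$

\begin{lem}\label{lem-W}
There are numbers $T_k$ such that $X=W-\frac{\lambda_k}2(\xi+t-T_k)^2$ is smooth in $D_k$. As $t\to-\infty$ we have, uniformly, $X=o(t^2)$ on $\{\xi\ge|t|\}$ and $W=o(t^2)$ on $\{\xi\le|t|\}$.
\end{lem}

\begin{proof}
Integrating Lemma \ref{lem-exp} in time gives
\begin{equation}\label{eqn-W}
0\le W\le\frac\lambda{2\vartheta}(\xi-\vartheta|t|)^2+C\xi\qquad\mbox{for }\xi\ge\vartheta|t| .
\end{equation}
So $W-\lambda\xi^2/2$ is $O(\log^2|\zeta|)$ at $z_k$, and its Laplacian $-u$ is smooth. It is therefore a multiple of $\xi$ plus a smooth function. The coefficient of $\xi$ has time derivative $\lambda$, because $p-\lambda\xi$ is smooth. This defines $T_k$.

Since $\Delta X=-u<0$ and $W\ge0$, we have $X\ge-C$ on $\{\xi\ge|t|\}$. Letting $\vartheta\to1$ in \eqref{eqn-W} gives $X\le o(\xi^2)$ there. For $\xi\ge2|t|$, the monotonicity of $p$ then yields
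$$(\xi-|t|)\,p(z,t)\ge W(z,t)-W(z,-\xi)\ge\frac\lambda2(\xi-|t|)^2-o(\xi^2).$$
Thus $p\ge\lambda\xi/5$, and $X+Ce^{-\lambda\xi/5}$ is bounded and subharmonic in the punctured disc $\{\xi>2|t|\}$. This gives $X\le o(t^2)$ on $\{\xi\ge|t|\}$. The bound on $W$ follows from the maximum principle, as $\Delta W\ge0$.
\end{proof}

\begin{prop}\label{prop-uniq}
A solution as in Theorem \ref{thm-main} is determined by $F$ and $T_1,\dots,T_n$.
\end{prop}

\begin{proof}
Let $u$ and $\tilde u$ have the same data, and let $Z=W-\tilde W$. By Lemma \ref{lem-W}, $Z$ is smooth on $\C$ and $Z=o(t^2)$ uniformly. By Lemma \ref{lem-exp}, $Z\to0$ uniformly on $\{\xi\le3|t|/4\}$. Moreover
$$Z_t=\log\frac{\tilde u}u\le\frac{\tilde u-u}u=\Delta_gZ .$$
Near the zeros we compare $Z$ with a function which comes from the scaling invariance of \eqref{eqn-u}, namely
$$H=\frac{\lambda_k}2(\xi-T_k)^2+t+t\,p-W\qquad\mbox{in }D_k .$$
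It differs from $t(p-\lambda\xi)-X$ by a function of $t$, so it is smooth. It satisfies $H_t=1+tR=\Delta_gH$. Lemma \ref{lem-exp} gives $0\le p\le\lambda(\xi-|t|)^++o(|t|)$. Combining this with Lemma \ref{lem-W}, we find
$$H\ge\frac\lambda2\min(\xi,|t|)^2-o(t^2)\quad\mbox{in }D_k,\qquad H\le Ct^2\quad\mbox{for }\xi\le|t| .$$

Fix $t_0\ll0$, and let $\alpha<\infty$ be the supremum of $Z^+/t^2$ over $\{\xi=|t|/2,\ t\le t_0\}$. The constants below do not depend on $t_0$. Apply the maximum principle in $\{\xi\ge|t|/2\}$, starting at a time $t_1\to-\infty$. Since $Z/H\to0$ there, we get $Z\le C\alpha H$ for $t\le t_0$. In particular $Z\le C\alpha t^2$ on $\{\xi=3|t|/4\}$.

Next use \eqref{eqn-Phi} for $\vartheta=3/4$, with $\kappa=1/(2\Lambda)$. Then $\Phi_\kappa\ge ct^2$ on $\{\xi=3|t|/4\}$, so $Z\le C\alpha\Phi_\kappa$ on $\{\xi\le3|t|/4\}$. But $\Phi_\kappa\le1$ on $\{\xi=|t|/2\}$, and hence $\alpha\le C\alpha/t_0^2$.

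For large $|t_0|$ this forces $\alpha=0$, so $Z\le0$ for $t\le t_0$. By symmetry $Z=0$, that is $u=\tilde u$, for $t\ll0$. The ratio $u/\tilde u$ is bounded above and below on compact time intervals, so Lemma \ref{lem-comp} gives $u\equiv\tilde u$.
\end{proof}

We turn to existence. In view of Theorem \ref{thm-inf}, we allow the admissible function $F$ to have infinitely many zeros. Let $T_k$ be real numbers such that
$$\e(t)=\sum_k\e_k(t),\qquad\e_k(t)=e^{\lambda_k(t-T_k)},$$
is integrable on $(-\infty,T]$ for every $T$. This is no restriction if there are finitely many zeros. Otherwise it holds if $T_k\to\infty$ fast enough.

Fix a smooth function $\chi(s)$ equal to $0$ for $s\le0$ and to $e^{2s}$ for $s\ge1$, with $\chi''$ positive for $s>0$ and nondecreasing near $0$. Then $\chi'^2\le C\min(\chi,\chi'')$ on $[0,1]$. Define
$$U=\frac{u_\infty}{1+\e_k(t)\chi(s)}\quad\mbox{in }D_k,\qquad U=u_\infty\quad\mbox{elsewhere}.$$
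The function $U$ is smooth and positive, $U_t\le0$, and $\log U$ is superharmonic for $t\ll0$. Where $s\ge1$ it is an exact cigar. So the error $\mathcal E=U_t-\Delta\log U$ is supported in the collars $\{0\le s\le1\}$, where $|\mathcal E|\le C_0\lambda_k\e_kU$. Thus
$$|\mathcal E|\le C_0\,\e'(t)\,U,\qquad\int|\mathcal E|\,dx\le C\e(t).$$
It follows that
$$u^\pm(z,t)=e^{\pm C_0\e(\tau)}\,U(z,\tau),\qquad\mbox{where}\quad t=\tau+\int_{-\infty}^\tau\big(e^{\pm C_0\e}-1\big),$$
are a supersolution and a subsolution, with $u^-\le U\le u^+$. The function $u^+$ is defined for all $t$, and $u^-$ for $t\ll0$.

Each $U(t)$ has infinite area. If there are finitely many zeros, this is because $1/F$ is square integrable near infinity only when $F$ is a polynomial of degree at least two. Otherwise $\int_{D_k}U\,dx\ge2\pi(T_k-t)$ for all but finitely many $k$, and $T_k\to\infty$.

\begin{prop}\label{prop-exist}
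There is an eternal solution with $u_t\le0$, $u^-\le u\le\min(u^+,u_\infty)$ and
\begin{equation}\label{eqn-L1}
\int|u(t)-U(t)|\,dx\le C\int_{-\infty}^t\e .
\end{equation}
\end{prop}

\begin{proof}
Exhaust $\C$ by smooth bounded domains $\Omega_j$ whose boundaries miss the closed discs. Let $u_j$ solve the equation on $\Omega_j\times[-j,\infty)$ with $u_j=U$ on the parabolic boundary. The data are positive, bounded and compatible, so $u_j$ exists and is smooth. For large $j$, the maximum principle for $R_t=\Delta_gR+R^2$ gives $\partial_tu_j\le0$. Comparison gives $u^-\le u_j\le\min(u^+,u_\infty)$, and Kato's inequality gives \eqref{eqn-L1} for $u_j$ on $\Omega_j$.

We need a local lower bound at every time $t$. The functions $w_j=\int_t^{t+1}\log u_j\,dt'$ are locally bounded above, and by \eqref{eqn-mean} their Laplacians are locally bounded. By Harnack's inequality, either they are locally bounded, or a subsequence tends to $-\infty$ locally uniformly. In the second case $u_j(t+1)\to0$, so $U(t+1)$ has finite area by \eqref{eqn-L1}, a contradiction. Hence $u_j(t)\ge e^{w_j}$ is locally bounded below. By interior parabolic estimates, a subsequence converges smoothly to the desired solution.
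\end{proof}

We can now finish the proof of the theorem. Let $F$ have finitely many zeros, let $T_1,\dots,T_n$ be arbitrary, and let $u$ be given by Proposition \ref{prop-exist}. By \eqref{eqn-L1}, $\mu_t(\C)$ is locally integrable in $t$. It is nondecreasing, as in Lemma \ref{lem-pin}, so \eqref{eqn-tc} holds.

Since $|\partial_t\log U|\le\max_k\lambda_k$, the barriers give $|\log(u/U)|\le Ce^{ct}$ on $\C$ for $t\ll0$. Also, as $z\to z_k$,
$$\int_{-\infty}^t\log\frac{u_\infty}U\,dt'=\frac{\lambda_k}2(\xi+t-T_k)^2+O(1).$$
So the numbers which Lemma \ref{lem-W} assigns to $u$ are the prescribed $T_k$. Moreover \eqref{eqn-asy} holds with $\delta_k=e^{-\lambda_kT_k}|\zeta_k'(z_k)|^{-2}$, and these take all positive values.

By Propositions \ref{prop-tight} and \ref{prop-uniq}, every eternal solution satisfying \eqref{eqn-lb} and \eqref{eqn-tc} is one of the solutions just constructed. Finally, \eqref{eqn-asy} determines $|F|$, and evaluating it at $z_k$ determines $\delta_k$. This gives the uniqueness statement. \qed

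\medskip
\noindent{\em Proof of Corollary \ref{cor-cigar}.} If $F$ has degree $0$ or $1$, then $u$ is a constant or a cigar by uniqueness. At each time $u$ is comparable to $|F|^{-2}$ near infinity.

If $f$ is holomorphic and zero-free near infinity, and $\int|f|\,|dz|=\infty$ along every path to infinity, then $f$ has at most a pole there \cite[Lemma 9.6]{O}. Taking $f=1/F$, we see that completeness forces $F$ to be a polynomial, hence of degree at most one.

Unless $F$ has degree one, the Laurent series of $1/F$ at infinity has a coefficient $a_m\ne0$ with $m\ge0$. For a Jordan curve surrounding a large disc $B_r$,
$$2\pi|a_m|=\Big|\oint\frac{dz}{z^{m+1}F}\Big|\le r^{-m-1}\oint\frac{|dz|}{|F|}.$$
Every sufficiently high regular level set of a proper function contains such a curve. So the width is infinite. \qed

\section{Proof of Theorem \ref{thm-inf}}

Part (a) follows from Propositions \ref{prop-limit} and \ref{prop-exist}. For (b), apply Proposition \ref{prop-exist} with
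$$F=\sin z,\quad z_k=k\pi,\quad\lambda_k=4,\quad T_k=|k|,\quad D_k=D_0+k\pi,\quad\Omega_j=B_{(j+1/2)\pi},$$
where $D_0\subset B_{1/2}$. The strong maximum principle gives $R>0$. Write $z=x+iy$, and note that $u_\infty$ is comparable to $e^{-2|y|}$ for $|y|\ge1$.

We begin with the width. Choose a smooth real function $\phi$ with nondegenerate critical points such that $\phi(z+\pi)=\phi(z)+\pi$, $\phi=|z|^2$ near $0$, and $\phi=x$ outside the discs $B_1+k\pi$. In the strip $|y|\le1$, its level sets have bounded length in the metric $u_\infty|dz|^2$, because near the poles they are circles.

Let $\beta(y)$ be smooth and even, zero on $[-1,1]$, with $0<\beta''\le2$ elsewhere. Then $f=\phi^2+\beta(y)$ is proper. Outside the strip, $\{f=a\}$ is the convex curve $x^2+\beta(y)=a$. Where $\beta\le a/2$ it satisfies $|dx/dy|\le1$. The rest has Euclidean length at most $C(1+\sqrt a)$ and lies in $\{y^2\ge a/2\}$. So the level sets of $f$ have bounded $u_\infty$-length. As $u\le u_\infty$, the width is bounded independently of $t$.

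To bound the curvature, fix $T$. Constants may now depend on $T$.

\begin{claim}\label{claim-sin}
We have $c\,U\le u\le C\,U$ on $\C\times(-\infty,T]$.
\end{claim}

\noindent{\em Proof of Claim.} The barriers $u^\pm$ give the upper bound, and the lower bound up to some time $t_0$. Let $p_j=\log(u_\infty/u_j)\ge0$. By \eqref{eqn-L1} for $u_j$, there is $\xi_0$ such that, whenever $|k|\le j$ is large, $p_j(T+1)\le\log4$ at some point of $D_k\cap\{\xi\le\xi_0\}$. The Laplacian of $\int_T^{T+1}p_j\,dt$ lies between $0$ and $u_\infty$. So Harnack's inequality gives $p_j(T)\le C$ on $\partial D_k$. For the finitely many other $k$, this holds because $u_j\to u$.

Since $p_j$ is subharmonic and vanishes on $\partial\Omega_j$, we get $u\ge c\,u_\infty$ outside the discs. In $D_k\times[t_0,T]$, compare $u$ with $c\,U_k(z,t_0+(t-t_0)/c)$, where $U_k=u_\infty/(1+\e_ke^{2s})$ is an exact cigar and $c$ is small. This proves the claim.

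\smallskip
On any strip $|y|\le y_0$, the metrics $U|dz|^2$ are uniformly equivalent to the Euclidean metric in conformal charts of fixed size, over unit time intervals. By the claim and interior estimates, $R$ is bounded on the strip for $t\le T$. It remains to treat $y\ge y_0$, the case $y\le-y_0$ being the same.

First, $Ru\to0$ as $y\to\infty$, uniformly for $t\le T$. Indeed, take points $w_j$ with $y_j=\mathrm{Im}\,w_j\to\infty$, and times $t_j\le T$. With $p=\log(u_\infty/u)$, the functions $p(w_j+z,t_j+e^{-2y_j}t)$, $t\le0$, are bounded and solve locally uniformly parabolic equations. At $t=0$ a subsequence converges smoothly to a bounded subharmonic function on $\C$, which is constant. Since $Ru=\Delta p$, the assertion follows.

Let $u_\infty\le C_1e^{-2y}$ for $y\ge1$. We can now choose $y_0$ so large that $R\le A:=e^{2y_0}/(2C_1)$ on $\{y=y_0\}$. The function $b=A(2-e^{-2(y-y_0)})$ satisfies $\Delta b+8A^2u_\infty\le0$ for $y\ge y_0$. For $t_1\ll0$ let $\kappa(t)$ solve
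$$\kappa'=1-e^{2A\kappa},\qquad\kappa(t_1)=\frac1{2A},$$
so that $0<-\kappa'\le4A\kappa$ for $t\ge t_1$. Then $\tilde u=e^{-\kappa b}\,u(z,t-\kappa)$ satisfies
$$\tilde u_t-\Delta\log\tilde u=-\kappa'b\,\tilde u+\kappa\Delta b+\big(e^{\kappa(2A-b)}-1\big)\,u_t(z,t-\kappa)\le0 .$$
Also $\tilde u\le u$ on $\{y=y_0\}$, and $\tilde u\le e^{-1/2}u_\infty\le u$ at $t=t_1$. Lemma \ref{lem-comp} gives $\tilde u\le u$. This says that the mean of $R(z,\cdot)$ over $[t-\kappa(t),t]$ is at most $2A$. As $t_1\to-\infty$ we have $\kappa(t)\to0$, so $R\le2A$ for $y\ge y_0$ and $t\le T$. \qed

\end{document}
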